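\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Counting the steps of particle production with antisymmetrized
correlations in $pp$ collisions at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A promptly decaying hidden sector would add one step to the cascade of
particle production. In the correlated-cluster picture, with rapidity and
azimuth factorized, we construct a four-particle correlator that is exactly
zero for any mixture of conventional two-step events, whatever their shapes,
multiplicities and azimuthal flow. It becomes strictly positive once
three-step events with Gaussian steps of any widths are added. Its
$(n+1)$-particle analogue detects the $n$-th step. We prove that no
correlator of lower order provides such a null test, and that at this order
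all null tests have the form given here.
\end{abstract}

\begin{keyword}
$pp$ interactions at LHC \sep Hidden Valley models \sep Correlated clusters
\sep Four-particle correlations \sep Null tests
\end{keyword}

\maketitle

Correlations among final-state particles retain information on intermediate
stages of a collision that cannot be observed directly \cite{DDK,DLS}. This
makes them a natural probe of Hidden Valley models \cite{SZ} in which the
hidden particles decay promptly. There may then be no displaced vertex or
sizeable missing energy, but the production chain is longer by one step.

Sanchis-Lozano and Sarkisyan-Grinbaum \cite{SS18} added such a hidden sector
(HS) step to their correlated-cluster model \cite{SS17a,SS17b}. For Gaussian
shapes and Poisson multiplicities, they found a ``web'' structure in the
three-particle azimuthal correlation function. Later proposals use fractional
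Fourier harmonics \cite{SS19} and, in $e^+e^-$ collisions, fitted widths of
three-particle correlations \cite{PSS} or two-particle yields simulated at
detector level \cite{Mus}. Each of these signatures is a change of shape
relative to a modelled background. In \cite{Mus} the sensitivity is indeed
limited mostly by systematic uncertainties.

In this work we replace the comparison of shapes by a selection rule. We
introduce $(n+1)$-particle correlators $W_n$ which vanish for every cascade of
fewer than $n$ steps, assuming only the factorization of rapidity and azimuth
already adopted in \cite{SS18,SS17b}. We then compute the HS signal $W_3$ in
closed form, show that the $W_n$ determine the number of steps, and prove that
the construction is minimal and unique.

Several earlier ideas are related to ours. Cumulants suppress unwanted
few-particle correlations by powers of the multiplicity \cite{BDO}. The rank of
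a correlation matrix counts flow modes \cite{BOPT} and bounds the number of
components of a statistical mixture \cite{KS}, but it does not tell nested
steps from a mixture of different events. Linear combinations that vanish on
some trees, and hence on their mixtures, go back to Lake's invariants in
phylogenetics \cite{Lake}. To our knowledge, the selection rule below is new.

We describe each event as the outcome of $D$ steps, numbered backwards: step 1
yields the final particles, and step $D$ starts from the collision itself. An
object may have a single daughter, so a shorter cascade is a special case of a
longer one. For distinct particles $a$ and $b$, let $d(a,b)$ be the number of
steps one must go back to reach a common ancestor. The conventional cascade has
$D=2$, with $d=1$ within a cluster and $d=2$ between clusters. The HS cascade
has $D=3$, with $d=2$ between clusters of one hidden source and $d=3$ between
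sources. As on any tree \cite{RTV},
\begin{equation}\label{eq:ultra}
d(a,c)\le\max\{d(a,b),d(b,c)\},\qquad
\text{with equality if } d(a,b)\ne d(b,c).
\end{equation}

Consider an ordered group of $n+1$ distinct particles, with rapidities
$\vec y=(y_0,\dots,y_n)$ and azimuths $\vec\phi=(\phi_0,\dots,\phi_n)$. We call
the table of its mutual distances $d$ its \emph{pattern} $t$. Let $\xi$ stand
for any variables characterizing the event as a whole, such as the process,
multiplicities, widths or flow profile. Sorting groups by pattern, the
inclusive density reads
\begin{equation}\label{eq:rho}
\rho_{n+1}(\vec y,\vec\phi)=
\Big\langle\sum_t{\cal N}_t(\xi)\,E_t(\vec y,\vec\phi;\xi)\Big\rangle_\xi ,
\end{equation}
where ${\cal N}_t$ is the mean number of groups with pattern $t$, and $E_t$ is
their normalized distribution. The multiplicity $N$ is taken to have finite
moments. Our hypothesis is
\begin{equation}\label{eq:fact}
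E_t(\vec y,\vec\phi;\xi)=E_t^L(\vec y;\xi)\,E_t^T(\vec\phi;\xi),
\end{equation}
with arbitrary normalized longitudinal and transverse factors. This is the
factorization hypothesis of \cite{SS17b}, now required only at fixed $\xi$.

Equation (\ref{eq:fact}) leaves much freedom. Suppose that, given $\xi$ and the
genealogy of the event, the rapidities are independent of the azimuths. Suppose
also that at each step the daughters are displaced in rapidity from their
parents independently, with a law common to that step. The rapidity
distribution of a group then depends only on its pattern and comes out of the
sum over groups. Thus (\ref{eq:fact}) holds for \emph{any} joint distribution
of the azimuths, including fluctuating flow, back-to-back clusters and
transverse momentum balance.

It follows that azimuths alone cannot establish an extra step. Take three-step
events, keep their clusters and all their azimuths, forget the sources, and
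generate new rapidities in two steps. The result is a two-step cascade obeying
(\ref{eq:fact}), whose rapidity-integrated correlations coincide with the
original ones at every order. For Poisson decays of the sources, it simply
describes clusters emitted from a fluctuating azimuthal profile.

We therefore use both variables. Call particle 0 the trigger and particles
$1,\dots,n$ the associated ones. Let $H(\vec y,\vec\phi)$ be a bounded function
that changes sign when two associated particles exchange their
\emph{rapidities only}, and also when they exchange their \emph{azimuths only}.
An example is $H=A(\vec\phi)B(\vec y)$, with both factors antisymmetric in the
labels $1,\dots,n$. We define
\begin{equation}\label{eq:W}
W_n=\Big\langle\sum_{\rm groups}H\Big\rangle
=\int d\vec y\,d\vec\phi\;H(\vec y,\vec\phi)\,\rho_{n+1}(\vec y,\vec\phi),
\end{equation}
where the sum runs over all ordered groups in an event. The two signs cancel
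when whole particles are exchanged, so $W_n$ does not vanish trivially.

To evaluate it, note that a relabelling which preserves $t$ leaves $E_t$
unchanged. Integrating (\ref{eq:fact}) over either set of variables shows that
it leaves $E_t^L$ and $E_t^T$ unchanged \emph{separately}. Call $b$ and $c$
\emph{twins} if $d(e,b)=d(e,c)$ for every other member $e$ of the group. If two
associated particles are twins, exchanging $y_b$ and $y_c$ preserves
$E_t^LE_t^T$ and reverses the sign of $H$. Such a pattern contributes nothing
to (\ref{eq:W}).

Twins exist whenever two associated particles are at the same distance $j$ from
the trigger. Indeed, among the associated particles at distance $j$, choose the
pair $b,c$ with the smallest $d(b,c)$. For any other member $e$ of the group
there are three cases.
\begin{itemize}
\item If $e=0$, both distances equal $j$.
\item If $e\ne0$ and $d(0,e)\ne j$, Eq.~(\ref{eq:ultra}) gives
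$d(e,b)=\max\{d(0,e),j\}=d(e,c)$.
\item If $d(0,e)=j$, the choice of the pair gives
$d(e,b)\le\max\{d(e,c),d(c,b)\}=d(e,c)$, and likewise $d(e,c)\le d(e,b)$.
\end{itemize}

Only patterns in which the $n$ distances from the trigger are all different can
therefore survive. By (\ref{eq:ultra}), these distances fix the whole pattern.
We call it a \emph{ladder} $J=(j_1<\dots<j_n)$ when $d(0,b)=j_b$. The $n!$
relabellings of a ladder contribute equally, so that
\begin{equation}\label{eq:master}
W_n=n!\,\Big\langle\sum_{1\le j_1<\dots<j_n\le D}{\cal N}_J
\int d\vec y\,d\vec\phi\;H\,E_J^L\,E_J^T\Big\rangle_\xi .
\end{equation}
This exact expression has the following consequences.

\medskip\noindent{\it - for fewer than $n$ steps:}

The sum in (\ref{eq:master}) is empty, and
\begin{equation}\label{eq:null}
W_n=0\qquad\text{if } D<n \text{ in every event.}
\end{equation}
In particular, $W_3=0$ for every mixture of conventional cascades obeying
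(\ref{eq:fact}), at any multiplicity. Cuts and event weights depending on $\xi$
do not alter this. Neither does a single-particle acceptance of the form
$\epsilon_L(y)\epsilon_T(\phi)$, which multiplies $H$ by a factor symmetric in
each set of variables.

\medskip\noindent{\it - for three steps:}

There is one ladder. Particle 1 comes from the cluster of the trigger, particle
2 from another cluster of the same source, and particle 3 from another source.
For an integer $\nu\ge1$, we take the familiar three-particle harmonic
\cite{Vol}
\[
\gamma_{bc}=\cos\nu(\phi_0+\phi_b-2\phi_c)
\]
and form the antisymmetric combination
\begin{equation}\label{eq:A}
A=\gamma_{21}-\gamma_{12}+\gamma_{32}-\gamma_{23}+\gamma_{13}-\gamma_{31}.
\end{equation}
The function $B$ is obtained by replacing $\nu\phi$ with $qy$, where $q>0$, and
we set $H=AB$. Being a finite sum of products of single-particle functions,
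$W_3$ can be computed from flow vectors without nested loops \cite{Bil}.

To calculate the signal, we assume full acceptance. We let particles be
displaced from their cluster by $\alpha$, and clusters from their source by
$\beta$. All displacements are symmetric about zero and independent of each
other, of the source positions and of the multiplicities. The two sources may
be correlated in any way compatible with (\ref{eq:fact}). In the ladder,
\[
\phi_0=\phi_{\rm s}+\beta+\alpha_0,\qquad
\phi_1=\phi_{\rm s}+\beta+\alpha_1,
\]
\[
\phi_2=\phi_{\rm s}+\beta'+\alpha_2,\qquad
\phi_3=\phi_{\rm s}'+\beta''+\alpha_3 .
\]
For $m=1,2$, define
\[
f_m=\av{\cos m\nu\alpha},\qquad g_m=\av{\cos m\nu\beta},\qquad
r_m=\av{\cos m\nu(\phi_{\rm s}-\phi_{\rm s}')} .
\]
Every $\av{\gamma_{bc}}$ contains the factor $f_1^2f_2$. The remaining factors,
in the order of the terms of (\ref{eq:A}), are
\[
g_1^2,\qquad g_2^2,\qquad g_1^2g_2r_1,\qquad g_1^2g_2r_2,\qquad
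g_2^2r_2,\qquad g_1^2r_1 .
\]
Adding them with their signs, the ladder average of $A$ is
\begin{equation}\label{eq:Abar}
\bar A=f_1^2f_2\left[g_1^2(1-g_2)(1-r_1)+g_2(g_1^2-g_2)(1-r_2)\right].
\end{equation}
The same formula gives $\bar B$ in terms of the rapidity coefficients. If a
fraction $x$ of the sample consists of these events and the rest is
conventional, then
\begin{equation}\label{eq:signal}
W_3=6\,x\,{\cal N}_{(1,2,3)}\,\bar A\,\bar B .
\end{equation}

The sign of (\ref{eq:Abar}) is fixed under mild conditions. If
\begin{equation}\label{eq:cond}
f_1^2f_2>0,\qquad 0<g_1^2<1,\qquad 0\le g_2\le g_1^2,\qquad r_1<1,
\end{equation}
the first term in brackets is positive and the second is non-negative, so
$\bar A>0$. The conditions on $f$ and $g$ hold, for all non-zero widths, for
\begin{itemize}
\item Gaussian steps, where $g_2=g_1^4$;
\item Cauchy steps, where $g_2=g_1^2$;
\item the $1/\cosh^2y$ shape of an isotropic decay into massless daughters,
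where $g_2/g_1^2=\tanh(\pi q/2)/(\pi q/2)$.
\end{itemize}
In azimuth these distributions are wrapped on the circle. The condition $r_1<1$
holds for any continuous distribution of the separation between sources.

Hence, if (\ref{eq:cond}) holds in both variables and ladders occur at all,
\emph{$W_3>0$ for every $x>0$}. Different HS channels, or widths varying from
event to event, cannot cancel each other. Positivity extends to Gaussian
cascades with $D>3$. Each ladder is then again described by (\ref{eq:Abar}),
with steps $1,\dots,j_1$ merged into $\alpha$ and steps $j_1+1,\dots,j_2$
merged into $\beta$.

For independent multiplicities, counting the ladders gives
\begin{equation}\label{eq:count}
{\cal N}_{(1,2,3)}=\av{N_{\rm s}(N_{\rm s}-1)}
\av{N_{\rm c}(N_{\rm c}-1)}\av{N_{\rm c}}
\av{N_{\rm p}(N_{\rm p}-1)}\av{N_{\rm p}}^2 ,
\end{equation}
where $N_{\rm s}$, $N_{\rm c}$ and $N_{\rm p}$ count sources per event,
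clusters per source and particles per cluster. For Poisson distributions and
$x=1$, this yields
\[
\frac{W_3}{\av{N}^4}=\frac{6\,\bar A\bar B}{\av{N_{\rm s}}^2\av{N_{\rm c}}}.
\]

As an illustration, take the values $\av{N_{\rm s}}=2$, $\av{N_{\rm c}}=3$,
$\delta_\phi=0.14$, $\delta_{{\rm c}\phi}=0.5$ and $\delta_{{\rm s}\phi}=\pi$
of \cite{SS18,SS17b}. The last two are widths of pair separations, so that
\[
f_m=e^{-m^2\nu^2\delta_\phi^2/2},\qquad
g_m=e^{-m^2\nu^2\delta_{{\rm c}\phi}^2/4},\qquad
r_m=e^{-m^2\nu^2\delta_{{\rm s}\phi}^2/2}.
\]
For $\nu=2$ one finds $\bar A\simeq0.37$. In rapidity we depart from the
parametrization of \cite{SS18}, whose cluster Gaussians do not involve the
source rapidity, and let clusters follow their source as a boost requires. We
choose Gaussians of width $0.9$ for both decays, width $2$ for
$y_{\rm s}-y_{\rm s}'$, and $q=0.6$. Then $\bar B\simeq0.11$ and
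$W_3/\av{N}^4\simeq0.02$, against a conventional value of zero.

\medskip\noindent{\it - for any number of steps:}

Let $D=n$ and ${\cal N}_{(1,\dots,n)}>0$. At each step $j$, let the rapidity
and azimuthal displacements be independent of each other, of all other
displacements and of the multiplicities. Assume that they have densities whose
Fourier transforms have no zeros, but are otherwise arbitrary. We show that
some $W_n$ is non-zero.

Denote the azimuthal transform of step $j$ by $F_j(k)$, and take
\[
A=\det\left[e^{ik_a(\phi_b-\phi_0)}\right]_{a,b=1}^n
\]
with integers $k_a$. In the ladder, step $j$ produces distinct ancestors of
particles $0,j,j+1,\dots,n$. For a list $K$ of $n-j+1$ harmonics, let $e_j(K)$
be the mean of the analogous determinant built from these ancestors. Thus
$\bar A=e_1(k_1,\dots,k_n)$.

Averaging over the displacements of step $j$ gives the same factor in every
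term of the determinant, and replaces each object by its parent. The parents of
the first two objects coincide, so the first column becomes a column of ones.
Expanding along it,
\begin{equation}\label{eq:rec}
e_j(K)=F_j\Big(-\sum_a k_a\Big)\prod_aF_j(k_a)\,
\sum_a(-1)^{a-1}e_{j+1}(K\setminus k_a),
\end{equation}
with $e_{n+1}=1$.

Now $e_n(0)=1$. Suppose $e_{j+1}(K')\ne0$, and put $K=(k,K')$. The first term
of the alternating sum is $e_{j+1}(K')$. Every other term is $F_{j+1}(k)$ times
a bounded quantity, and tends to zero as $k\to\infty$ by the Riemann--Lebesgue
lemma. The prefactor in (\ref{eq:rec}) never vanishes, so $e_j(K)\ne0$ for
large enough $k$. By induction, $\bar A\ne0$ for some choice of harmonics.

The same argument gives $\bar B\ne0$, and therefore $W_n\ne0$; one may take the
real or imaginary part of $AB$. Together with (\ref{eq:null}), this proves that
\emph{$D$ is the largest $n$ for which some $W_n$ is non-zero}. An admixture of
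shorter cascades does not change this number.

\medskip
One may ask whether fewer particles would suffice. By a \emph{null test} for
the $n$-th step we mean a bounded function $O$ of $m$ particles whose sum over
groups has zero mean for every $(n-1)$-step cascade obeying (\ref{eq:fact}) at
order $m$. We may take $O$ symmetric in the particles.

A pattern of $m$ particles contains at most $m-1$ different distances, since
each new distance merges at least two subgroups. Renumbering these distances
turns it into the genealogy of an $m$-particle event with at most $m-1$ steps.
Distributing such events according to $E_t^LE_t^T$ respects (\ref{eq:fact}).
For $m\le n$, a null test must then give zero on each term of (\ref{eq:rho}),
whatever the cascade from which that term was taken.

Thus \emph{every null test with $m\le n$ is also zero for the signal}. In
particular, no three-particle null test can detect the HS step, even with full
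use of rapidities. This does not exclude nonlinear tests, or tests that assume
more about the background.

At the minimal order $m=n+1$, with $n\ge3$, \emph{every null test is of the
form (\ref{eq:W})}. To see this, consider events of $n+1$ particles with
$d(b,c)=\min\{c,n-1\}$ for $b<c$. They have $n-1$ steps. The relabellings
preserving their pattern form the four-element group $G$ generated by the
exchanges $0\leftrightarrow1$ and $n-1\leftrightarrow n$. Fix any $\vec y$ and
$\vec\phi$, and assign to the particles $\sigma\vec y$ and $\sigma'\vec\phi$,
with $\sigma$ and $\sigma'$ drawn independently and uniformly from $G$. This
cascade obeys (\ref{eq:fact}), whence
\begin{equation}\label{eq:G}
\sum_{\sigma\in G}O(\sigma\vec y,\vec\phi)=0 .
\end{equation}
By the symmetry of $O$, the same holds for every subgroup of $S_{n+1}$
conjugate to $G$.

Let permutations now act on rapidities only, and add the operators in
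(\ref{eq:G}) over all these subgroups. The sum annihilates $O$ and commutes
with $S_{n+1}$. It therefore acts on each irreducible representation as a
number, which is positive if the representation has a $G$-invariant vector. By
Young's rule \cite{Sag}, such a vector exists exactly when the Young diagram
dominates $(2,2,1^{n-3})$, that is, has at most $n-1$ rows. Hence $O=O_1+O_2$,
with components of types $(2,1^{n-1})$ and $(1^{n+1})$. Both remain symmetric
in the particles.

Let $P_a$ be the projector that antisymmetrizes all rapidities except $y_a$.
The two representations have dimensions $n$ and $1$. By the branching rule
\cite{Sag}, each contains the sign representation of $S_n$ once, so $P_a$ has
rank one in both. The operator $\sum_aP_a$ commutes with $S_{n+1}$, and taking
traces shows that it acts on them as $(n+1)/n$ and $n+1$. Consequently
\[
O=\frac1{n+1}\sum_aP_a\,(nO_1+O_2).
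\]
All values of $a$ contribute equally to the sum over groups, so $O$ may be
replaced by $H=P_0(nO_1+O_2)$. This function is antisymmetric in
$y_1,\dots,y_n$ and symmetric under exchanges of whole associated particles.
It is thus antisymmetric in $\phi_1,\dots,\phi_n$ as well, which proves the
claim.

The component $O_2$ provides a control measurement. The closest two particles
of any group are twins, by the third case considered above. A correlator
antisymmetrized over \emph{all} $n+1$ particles therefore vanishes for any
number of steps. A non-zero value would show that (\ref{eq:fact}) fails.

Real clusters need not obey (\ref{eq:fact}), since their momentum affects both
widths and they may have internal structure. The result $W_3=0$ survives in two
such situations. In both we assume that, at fixed $\xi$, the clusters are
independent and identically distributed, and the \emph{single-particle} density
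$\rho(y,\phi;\xi)$ factorizes.

If particles 1, 2 and 3 come from different clusters, at least two of them, $b$
and $c$, share a cluster with no other member of the group. They enter through
$\rho(y_b,\phi_b;\xi)\rho(y_c,\phi_c;\xi)$, which is symmetric under
$y_b\leftrightarrow y_c$, so the term vanishes. There remain only terms with
two associated particles in one cluster.

\medskip\noindent{\it - for clusters of fluctuating shape:}

Let each cluster, given its own variables, emit particles independently from a
factorized density. The remaining terms are then symmetric under the exchange
of the rapidities of those two particles, and vanish too. Position,
multiplicity and both widths may vary together, in any way, from one cluster to
the next.

\medskip\noindent{\it - for clusters with arbitrary internal structure:}

Let the clusters have azimuthal extent at most $R$. They may otherwise be any
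objects, such as jets with their own showers and resonance decays. In the
spirit of the subevent method \cite{JZT}, multiply $H$ by the symmetric factor
\[
\prod_{1\le b<c\le3}\theta\left(|\phi_b-\phi_c|-R\right),
\]
with distances measured on the circle. This removes the remaining terms, and
again $W_3=0$.

The HS signal survives this cut. In the three-step model above, take
$|\alpha|\le R/2$ with $R<\pi/2$, Gaussian $\beta$, and $r_1<1$ at $\nu=1$.
Consider the non-empty open region where $|\phi_1-\phi_0|<R$ and all other
separations exceed $R$. There the antisymmetrized ladder density reduces to
\[
E^T(\phi_0,\phi_1,\phi_2,\phi_3)-E^T(\phi_0,\phi_1,\phi_3,\phi_2).
\]
This difference is analytic in $\phi_2$ and $\phi_3$. It is not identically
zero, because its integral over all angles against $\cos(\phi_2-\phi_0)$ is
$f_1^2g_1^2(1-r_1)>0$. Hence it cannot vanish throughout the region. Choosing
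for $A$ the cut times the sign of the antisymmetrized density gives $\bar A>0$.

\medskip
Let us stress the limits of these results. They are exact within the cluster
picture, and we have not estimated the LHC reach or simulated QCD events. The
signal requires that a source leave an imprint in both rapidity and azimuth. A
rapidity-dependent event plane \cite{BBM} breaks the factorization assumed
here, and need not be revealed by the control measurement. Finally, $W_3$
detects a third step without identifying its origin. Top-quark pairs, for
example, resemble an additional step \cite{PSS}; for a background with three
factorized steps, the appropriate null test is $W_4$.

In summary, the web structure of \cite{SS18} can be replaced by an observable
whose conventional value is zero and whose HS value, Eq.~(\ref{eq:signal}), has
a definite sign. Within the factorized cluster picture, no background shape,
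multiplicity distribution or flow pattern has to be modelled. Four particles
are necessary and sufficient for such a null test of the hidden step, and $n+1$
particles for the $n$-th step of a longer cascade.

\begin{thebibliography}{99}
\bibitem{DDK} E.A. De Wolf, I.M. Dremin, W. Kittel, Phys. Rep. 270 (1996) 1.
\bibitem{DLS} K. Dusling, W. Li, B. Schenke, Int. J. Mod. Phys. E 25 (2016)
1630002.
\bibitem{SZ} M.J. Strassler, K.M. Zurek, Phys. Lett. B 651 (2007) 374.
\bibitem{SS18} M.-A. Sanchis-Lozano, E.K. Sarkisyan-Grinbaum, Phys. Lett. B 781
(2018) 505, arXiv:1802.06703.
\bibitem{SS17a} M.-A. Sanchis-Lozano, E. Sarkisyan-Grinbaum, Phys. Lett. B 766
(2017) 170, arXiv:1610.06408.
\bibitem{SS17b} M.-A. Sanchis-Lozano, E. Sarkisyan-Grinbaum, Phys. Rev. D 96
(2017) 074012, arXiv:1706.05231.
\bibitem{SS19} M.-A. Sanchis-Lozano, E.K. Sarkisyan-Grinbaum, Physics 1 (2019)
84, arXiv:1808.01463.
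\bibitem{PSS} R. P\'erez-Ramos, M.-A. Sanchis-Lozano, E.K. Sarkisyan-Grinbaum,
arXiv:2110.05900.
\bibitem{Mus} E. Musumeci et al., arXiv:2312.06526.
\bibitem{BDO} N. Borghini, P.M. Dinh, J.-Y. Ollitrault, Phys. Rev. C 64 (2001)
054901.
\bibitem{BOPT} R.S. Bhalerao, J.-Y. Ollitrault, S. Pal, D. Teaney, Phys. Rev.
Lett. 114 (2015) 152301.
\bibitem{KS} H. Kasahara, K. Shimotsu, J. R. Stat. Soc. B 76 (2014) 97.
\bibitem{Lake} J.A. Lake, Mol. Biol. Evol. 4 (1987) 167.
\bibitem{RTV} R. Rammal, G. Toulouse, M.A. Virasoro, Rev. Mod. Phys. 58 (1986)
765.
\bibitem{Vol} S.A. Voloshin, Phys. Rev. C 70 (2004) 057901.
\bibitem{Bil} A. Bilandzic et al., Phys. Rev. C 89 (2014) 064904.
\bibitem{Sag} B.E. Sagan, The Symmetric Group, 2nd ed., Springer, New York,
2001, Chapter 2.
\bibitem{JZT} J. Jia, M. Zhou, A. Trzupek, Phys. Rev. C 96 (2017) 034906.
\bibitem{BBM} P. Bo\.zek, W. Broniowski, J. Moreira, Phys. Rev. C 83 (2011)
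034911.
\end{thebibliography}

\end{document}
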